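\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Canonical liftings of Calabi--Yau hypersurfaces]{Canonical liftings of Calabi--Yau hypersurfaces:\\
a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\HD}{\mathbb{HD}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Xcan}{X_{\rm can}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We show that the canonical lifting modulo $p^2$ of a $1$-ordinary Calabi--Yau hypersurface $f=0$ is cut out by the Frobenius trace of $f^{2p-1}$. This gives a short and elementary proof of Grabowski's theorem on canonical liftings of Dwork hypersurfaces, in a corrected form. The equation originally stated lacks one term, and an elliptic curve over $\mathbf{F}_5$ shows that this term cannot be omitted.
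\end{abstract}

\maketitle

\section*{Introduction}

An ordinary abelian variety in positive characteristic has a preferred lifting to characteristic zero, given by Serre--Tate theory \cite{Katz}. Modulo $p^2$, the same is true of Calabi--Yau varieties. It is natural to ask for the equations of this lifting, and in this paper we write them down for projective hypersurfaces.

Let $X_0$ be a smooth projective variety of dimension $d$ with trivial canonical bundle over a perfect field $k$ of characteristic $p>2$. It is called \emph{$1$-ordinary} if Frobenius is bijective on $H^d(X_0,\cO_{X_0})$. For such $X_0$, Achinger and Zdanowicz \cite{AZ}, using a construction from \cite{Zdanowicz}, defined a \emph{canonical lifting} $\Xcan$ over $W_2(k)$. They suggested that for hypersurfaces it could be described by equations \cite[\S 1.7]{AZ}. Grabowski \cite{Grabowski} took this up for the Dwork hypersurfaces
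\[
X_0(\lambda)\quad\colon\quad \lambda\,(x_0^{n}+\cdots+x_N^{n})=n\,x_0\cdots x_N\quad\subseteq\quad\mathbb{P}^N_k,\qquad n=N+1.
\]
His main result \cite[Theorem 3.17]{Grabowski} asserts that the canonical lifting is the Dwork hypersurface whose parameter $\eta\in W_2(k)$ lifts $\lambda$ and satisfies
\begin{equation}\label{printed}
n\,\eta^p\,\HD^{p-1}(\eta)+\phi(\eta)\,\HD^{2p-1}(\eta)=0.
\end{equation}
Here $\phi$ is the Frobenius of $W_2(k)$, and the $\HD^r$ are the Hasse--Dwork polynomials of Definition~\ref{def:HD}. The argument starts from the characterization of $\Xcan$ by the crystalline Frobenius and the Hodge filtration. It passes through divided power envelopes, Mazur's estimates, the cohomology of the doubled hypersurface and the invariants of a finite group. It ends with a separate proof that $\Xcan$ is again a Dwork hypersurface.

We use only the definition of $\Xcan$. Let $f$ be any form of degree $n$ over $W_2(k)$ whose reduction defines a smooth $1$-ordinary hypersurface $X_0\subseteq\mathbb{P}^N_k$. Let $U$ be the Frobenius trace: it sends $c\,x^{pa}(x_0\cdots x_N)^{p-1}$ to $\phi^{-1}(c)\,x^a$ and kills all other monomials. Theorem~\ref{thm:formula} says that
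\[
\Xcan\quad\colon\quad U(f^{2p-1})=0\quad\subseteq\quad\mathbb{P}^N_{W_2(k)}.
\]
The heart of its proof is a one-line computation with Witt vectors. For a Dwork hypersurface it then remains to read off two coefficients of $f^{2p-1}$.

The result of doing so differs from \eqref{printed}. Under exactly the hypotheses of \cite[Theorem 3.17]{Grabowski}, we prove in Theorem~\ref{thm:main} that $\Xcan$ is the Dwork hypersurface whose parameter is the unique lift $\eta$ of $\lambda$ with
\begin{equation}\label{correct}
n\,\eta^p\,\HD^{p-1}(\eta)+\phi(\eta)\,\HD^{2p-1}(\eta)=p\,n\,\eta^p\,\E(\eta).
\end{equation}
The polynomial $\E$ is obtained from $\HD^{p-1}(T)$ by multiplying the coefficient of $T^{ni}$ by $1+\frac12+\cdots+\frac1i$. When $\E(\lambda)=0$, and in particular whenever $p\le N$, this is Grabowski's statement verbatim. \emph{In general the statement with \eqref{printed} is false, so what we prove is its correction.} Proposition~\ref{prop:counter} gives a counterexample with $N=2$ and $p=5$, checked by complex multiplication and independently of our formula. The discrepancy comes from a single multinomial coefficient, see Remark~\ref{rem:source}.

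The ingredients of our proof are known. The Frobenius splitting $g\mapsto U(f^{p-1}g)$ is classical \cite{Fedder}, \cite[\S 1.3]{BK}. So is the map to Witt vectors attached to a Frobenius lifting, which is used together with canonical liftings in \cite[\S 3]{AWZ}. The Witt vector expansion of the equation of a hypersurface underlies the Fedder-type criteria of \cite{KTY}. The embedding of $\Xcan$ by Teichm\"uller coordinates and the power $f^{2p-1}$ both occur in \cite{Grabowski}. Beukers and Vlasenko \cite{BV} study the related excellent Frobenius lifts by means of the Cartier operator, and \cite{Grabowski} mentions unpublished computations of Beukers, which we have not seen. We have not found the equation $U(f^{2p-1})=0$ in the literature.

\subsection*{Notation}

Throughout, $k$ is a perfect field of characteristic $p>2$, $W=W_2(k)$, $N\ge2$ and $n=N+1$. We put $S=W[x_0,\ldots,x_N]$, $P=\operatorname{Proj}S$, $P_0=P\otimes_W k$ and $\bx=x_0\cdots x_N$. A bar denotes reduction modulo $p$. Numbered references to \cite{AZ} and \cite{Grabowski} follow the arXiv versions.

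\section{Hypersurfaces}

In this section we find the equation of the canonical lifting of an arbitrary $1$-ordinary Calabi--Yau hypersurface.

\subsection{}\label{ss:def}
We begin with the definition. For an $\mathbf{F}_p$-algebra $R$, the ring $W_2(R)$ is the set $R^2$ with the operations
\[
(a,b)+(a',b')=\Bigl(a+a',\ b+b'-\tfrac{(a+a')^p-a^p-a'^p}{p}\Bigr),\qquad
(a,b)(a',b')=(aa',\ a^pb'+a'^pb).
\]
In particular $p\cdot(a,b)=(0,a^p)$ depends only on $a$.

An \emph{$F$-splitting} of a $k$-scheme $X_0$ is an additive map $\sigma\colon\cO_{X_0}\to\cO_{X_0}$ with $\sigma(a^pb)=a\,\sigma(b)$ and $\sigma(1)=1$. A smooth, projective, geometrically connected variety with trivial canonical bundle is $1$-ordinary if and only if it has an $F$-splitting, and the splitting is then unique \cite[\S 2.3]{AZ}. Its \emph{canonical lifting} \cite[\S 1.3]{AZ} is the scheme $\Xcan$ with the same underlying space and with
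\[
\cO_{\Xcan}=W_2(\cO_{X_0})\big/\{(0,b):\sigma(b)=0\}.
\]
The $W$-algebra structure is induced by $k\to\cO_{X_0}$. Thus, as in \cite{Grabowski}, we regard $\Xcan$ as a lifting of $X_0$ and not of its Frobenius twist.

Since $\sigma(b-\sigma(b)^p)=0$, we have
\begin{equation}\label{relation}
(0,b)=p\cdot(\sigma(b),0)\quad\text{in }\cO_{\Xcan}.
\end{equation}
Hence $\cO_{\Xcan}/p=\cO_{X_0}$. Moreover, $p\cdot(a,b)=(0,a^p)$ vanishes in $\cO_{\Xcan}$ only if $a=0$. So the kernel of $p$ equals its image, which means that $\Xcan$ is flat over $W$.

\subsection{}\label{ss:operators}
Let $\Phi$ be the endomorphism of the ring $W[x_0^{\pm1},\ldots,x_N^{\pm1}]$ given by $\phi$ on $W$ and by $x_j\mapsto x_j^p$. It induces a lifting of Frobenius on $\cO_P$. For a local section $g$ of $\cO_P$, write $\Phi(g)-g^p=pe$; then $\bar e$ depends only on $g$. By the formulas for the Witt vector operations,
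\[
\theta\colon\cO_P\to W_2(\cO_{P_0}),\qquad \theta(g)=(\bar g,\bar e),
\]
is a ring homomorphism. It is $W$-linear, because $c=(a,b)\in W$ satisfies $\phi(c)-c^p=(0,b^p)=p\cdot(b,0)$.

Let $U$ be the additive operator on $W[x_0^{\pm1},\ldots,x_N^{\pm1}]$ defined by
\[
U(c\,x^{pa}\,\bx^{p-1})=\phi^{-1}(c)\,x^a\qquad(c\in W,\ a\in\mathbf{Z}^{n})
\]
and by zero on all other monomials. It preserves $S$ and each $S[x_j^{-1}]$, and it takes forms of degree $pd+n(p-1)$ to forms of degree $d$. It satisfies
\begin{equation}\label{projection}
U(\Phi(g)\,g')=g\,U(g').
\end{equation}

\subsection{}
We can now prove the formula.

\begin{thm}\label{thm:formula}
Let $f\in S$ be a form of degree $n$ such that $X_0=V(\bar f)\subseteq P_0$ is smooth and the coefficient of $\bx^{p-1}$ in $\bar f^{\,p-1}$ is nonzero. Then $X_0$ is a $1$-ordinary variety with trivial canonical bundle, and $U(f^{2p-1})$ is a form of degree $n$ reducing to a nonzero scalar multiple of $\bar f$. The hypersurface
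\[
Z=V\bigl(U(f^{2p-1})\bigr)\subseteq P
\]
depends only on $X_0\subseteq P_0$, and it is isomorphic to $\Xcan$ as a lifting of $X_0$.
\end{thm}

\begin{proof}
The hypersurface $X_0$ has positive dimension, so it is geometrically connected. Its canonical bundle is trivial by adjunction. By assumption $h=U(f^{p-1})$ is a unit of $W$. Put
\[
s(g)=h^{-1}U(f^{p-1}g).
\]
By \eqref{projection} we have $s(\Phi(g)g')=g\,s(g')$ and $s(\Phi(g))=g$. The operator $s$ preserves the degree zero part of each $S[x_j^{-1}]$, so it acts on $\cO_P$. Since $f^p\equiv\Phi(f)$ modulo $p$, we get
\[
s(fg)\equiv f\cdot h^{-1}U(g)\qquad\text{and}\qquad h^{-1}U(f^{2p-1})=s(f^p)\equiv f\pmod p.
\]
The first congruence shows that $s$ induces an $F$-splitting $\sigma$ of $X_0$, which is therefore $1$-ordinary. The second shows that $Z$ reduces to $X_0$.

Consider the homomorphism of $W$-algebras
\[
\iota\colon\cO_P\xrightarrow{\ \theta\ }W_2(\cO_{P_0})\longrightarrow W_2(\cO_{X_0})\longrightarrow\cO_{\Xcan}.
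\]
It lifts the restriction map $\cO_{P_0}\to\cO_{X_0}$, and it depends only on $X_0\subseteq P_0$. On the chart $x_j\neq0$, let $g=f/x_j^n$ and write $\Phi(g)-g^p=pe$. As $\bar g$ vanishes on $X_0$, relation \eqref{relation} gives
\[
\iota(g)=(0,\bar e)=p\cdot(\sigma(\bar e),0)=p\,\iota(s(e))=\iota\bigl(s(\Phi(g)-g^p)\bigr)=\iota(g)-\iota(s(g^p)).
\]
So $\iota$ kills $s(g^p)=s(f^p)/x_j^n$, which is the equation of $Z$ on this chart.

Thus $\iota$ induces a map $\cO_Z\to\cO_{\Xcan}$ that reduces to the identity of $\cO_{X_0}$. This map is surjective because $p$ is nilpotent. Its kernel $J$ satisfies $J=pJ$ because $\cO_{\Xcan}$ is flat, so $J=0$. Hence $Z\simeq\Xcan$. The ideal of $Z$ is $\ker\iota$, so it depends only on $X_0\subseteq P_0$.
\end{proof}

\section{Dwork hypersurfaces}

We now apply Theorem~\ref{thm:formula} to the Dwork family. From here on, $p$ does not divide $n$. For $\xi$ in $W$ or in $k$ put
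\[
f_\xi=\xi\,(x_0^n+\cdots+x_N^n)-n\,\bx.
\]
We write $X(\xi)=V(f_\xi)\subseteq P$ for $\xi\in W$, and $X_0(\lambda)=V(f_\lambda)\subseteq P_0$ for $\lambda\in k$.

\subsection{Smoothness}
The following criterion is standard.

\begin{lemma}\label{lem:smooth}
If $\lambda\ne0$ and $\lambda^n\ne1$, then $X_0(\lambda)$ is smooth.
\end{lemma}

\begin{proof}
At a singular geometric point, $x_j\,\partial f_\lambda/\partial x_j=0$ gives $\lambda x_j^n=\bx$ for every $j$. Some $x_j$ is nonzero, so $\bx\neq0$. Multiplying the $n$ equations gives $\lambda^n\bx^n=\bx^n$, and so $\lambda^n=1$.
\end{proof}

\subsection{Hasse--Dwork Polynomials}
The polynomial $\HD^r$ below is $\HD^r_{N+1}$ of \cite[Definition 3.7]{Grabowski}, with the binomial coefficients multiplied out.

\begin{defin}\label{def:HD}
For $r\ge0$ let
\[
\HD^r(T)=\sum_{0\le ni\le r}\frac{r!}{(i!)^n\,(r-ni)!}\,(-n)^{r-ni}\,T^{ni}.
\]
Write $\HD^{p-1}(T)=\sum_{0\le ni<p}c_iT^{ni}$, and let $H_i=1+\frac12+\cdots+\frac1i$, with $H_0=0$. We define two polynomials over $\mathbf{Z}_{(p)}$ by
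\[
\E(T)=\sum_{0\le ni<p}H_i\,c_i\,T^{ni},\qquad \K(T)=\HD^{p-1}(T)-p\,\E(T).
\]
\end{defin}

\begin{lemma}\label{lem:coeff}
Let $\xi\in W$. The coefficient of $\bx^r$ in $f_\xi^r$ is $\HD^r(\xi)$, and
\[
U(f_\xi^{2p-1})=\phi^{-1}\bigl(\xi^p\,\K(\xi)\bigr)\,(x_0^n+\cdots+x_N^n)+\phi^{-1}\bigl(\HD^{2p-1}(\xi)\bigr)\,\bx.
\]
\end{lemma}

\begin{proof}
By the multinomial theorem,
\[
f_\xi^r=\sum_{a_0+\cdots+a_N+b=r}\frac{r!}{a_0!\cdots a_N!\,b!}\,(-n)^b\,\xi^{r-b}\prod_{j=0}^Nx_j^{na_j+b}.
\]
The terms contributing to $\bx^r$ have $a_0=\cdots=a_N=i$ and $b=r-ni$. This proves the first claim.

In each monomial above, the exponents are congruent to one another modulo $n$. As $p$ is prime to $n$, the same holds in $U(f_\xi^{2p-1})$. The only monomials of degree $n$ with this property are $\bx$ and the $x_j^n$. By symmetry in the variables, it remains to find the coefficients of $\bx^{2p-1}$ and of $x_0^{pn}\bx^{p-1}$ in $f_\xi^{2p-1}$. The former is $\HD^{2p-1}(\xi)$. The terms contributing to the latter have $a_0=p+i$, $a_1=\cdots=a_N=i$ and $b=p-1-ni$, so it equals
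\begin{equation}\label{coefficient}
\sum_{0\le ni<p}\frac{(2p-1)!\,(-n)^{p-1-ni}}{(p+i)!\,(i!)^{N}\,(p-1-ni)!}\,\xi^{p+ni}
=\binom{2p-1}{p}\,\xi^p\sum_{0\le ni<p}\binom{p+i}{i}^{-1}c_i\,\xi^{ni}.
\end{equation}
For $0\le i<p$ we have $\binom{p+i}{i}=\prod_{j=1}^i(1+p/j)\equiv1+pH_i$ modulo $p^2$. Since $H_{p-1}\equiv0$ modulo the odd prime $p$, the case $i=p-1$ gives $\binom{2p-1}{p}\equiv1$ modulo $p^2$. Hence \eqref{coefficient} equals $\xi^p\,\K(\xi)$.
\end{proof}

\subsection{Canonical Liftings Modulo $p^2$}
Here is the corrected form of \cite[Theorem 3.17]{Grabowski}.

\begin{thm}\label{thm:main}
Let $k$ be a perfect field of characteristic $p>2$, let $N\ge2$, and assume that $p$ does not divide $n=N+1$. Let $\lambda\in k$ satisfy $\lambda\ne0$, $\lambda^n\ne1$ and $\HD^{p-1}(\lambda)\ne0$. Then $X_0(\lambda)$ is a smooth $1$-ordinary projective variety with trivial canonical bundle. There is a unique lift $\eta\in W_2(k)$ of $\lambda$ satisfying \eqref{correct}, that is,
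\begin{equation}\label{main}
n\,\eta^p\,\K(\eta)+\phi(\eta)\,\HD^{2p-1}(\eta)=0,
\end{equation}
and the canonical lifting of $X_0(\lambda)$ is isomorphic to the Dwork hypersurface $X(\eta)$. Explicitly, for any lift $\xi\in W_2(k)$ of $\lambda$,
\begin{equation}\label{explicit}
\phi(\eta)=-\,\frac{n\,\xi^p\,\K(\xi)}{\HD^{2p-1}(\xi)}.
\end{equation}
\end{thm}

\begin{proof}
Let $\xi$ be a lift of $\lambda$. By Lemmas~\ref{lem:smooth} and~\ref{lem:coeff}, Theorem~\ref{thm:formula} applies to $f_\xi$. This gives the assertions on $X_0(\lambda)$, and it shows that the canonical lifting is $Z=V(U(f_\xi^{2p-1}))$.

The form $U(f_\xi^{2p-1})$ reduces to a nonzero multiple of $f_\lambda$, so its coefficient of $\bx$ is a unit. Rescale the form so that this coefficient becomes $-n$. By Lemma~\ref{lem:coeff} the result is $f_\eta$, where $\eta$ lifts $\lambda$ and is given by \eqref{explicit}. Thus $Z=X(\eta)$.

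The hypersurface $Z$ does not depend on $\xi$, and it determines its equation up to a unit of $W$. So $\eta$ does not depend on $\xi$ either. By \eqref{explicit}, a lift $\xi$ of $\lambda$ solves \eqref{main} if and only if $\phi(\xi)=\phi(\eta)$, that is, if and only if $\xi=\eta$.
\end{proof}

\section{The correction term}

This section compares \eqref{printed} with \eqref{correct}. It is not needed for the proofs above.

\subsection{}
We first determine when the two equations agree.

\begin{cor}\label{cor:compare}
The parameter $\eta$ of Theorem~\ref{thm:main} satisfies \eqref{printed} if and only if $\E(\lambda)=0$ in $k$. If $p\le N$, this holds for every $\lambda$. If $p>N+1$, it holds for only finitely many $\lambda$.
\end{cor}

\begin{proof}
The right side of \eqref{correct} vanishes exactly when $\E(\lambda)=0$, because $n\eta^p$ is a unit. If $p\le N$, the sum defining $\E$ has only the term $i=0$, so $\E=0$. If $p>N+1$, the coefficient $c_1$ of $T^n$ in $\E$ is prime to $p$.
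\end{proof}

\subsection{}
The next example shows that \eqref{printed} can give the wrong scheme, and not merely another equation for the right one. Its proof does not use Theorem~\ref{thm:formula}.

\begin{prop}\label{prop:counter}
Let $k=\mathbf{F}_5$, $N=2$ and $\lambda=-1$. The hypotheses of Theorem~\ref{thm:main} hold. Among the lifts of $\lambda$ to $\mathbf{Z}/25$, the only solution of \eqref{printed} is $\eta=9$, and the only solution of \eqref{correct} is $\eta=4$. The canonical lifting of $X_0(-1)$ has $j$-invariant $7$, whereas
\[
j(X(9))=22,\qquad j(X(4))=7.
\]
In particular, $X(9)$ is not isomorphic to the canonical lifting.
\end{prop}

\begin{proof}
Here $\phi$ is the identity, and modulo $25$ we have
\begin{align*}
\HD^4(T)&=81-72\,T^3\equiv6+3T^3,\qquad\qquad \K(T)=81+288\,T^3\equiv6+13T^3,\\
\HD^9(T)&=-3^9+504\cdot3^6\,T^3-7560\cdot3^3\,T^6+1680\,T^9\equiv17+16T^3+5T^6+5T^9.
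\end{align*}
So $\HD^4(\lambda)=3\ne0$, and also $\lambda^3\ne1$. For $\eta=-1+5u$ we get $\eta^3=-1+15u$, $\eta^5=-1$, and
\[
\HD^4(\eta)=3+20u,\qquad\K(\eta)=-7+20u,\qquad\HD^9(\eta)=1+15u.
\]
Equation \eqref{printed} becomes $5u-10=0$, which gives $\eta=9$. Equation \eqref{main}, which is \eqref{correct}, becomes $5u-5=0$, which gives $\eta=4$.

The classical formula for the $j$-invariant of a Hesse cubic (see \cite[\S 2]{AD}) reads, in our parameter,
\[
j(X(\eta))=\frac{27\,(1+8\eta^3)^3}{\eta^3\,(1-\eta^3)^3}.
\]
In $\mathbf{Z}/25$ we have $9^3=4$ and $4^3=14$, which yield the values $22$ and $7$.

For elliptic curves, $\Xcan$ is the reduction modulo $p^2$ of the Serre--Tate canonical lifting \cite[\S 1.3]{AZ}, to which every endomorphism lifts \cite{Katz}. The curve $X_0(-1)$ is $x_0^3+x_1^3+x_2^3+3x_0x_1x_2=0$. It has exactly three points over $\mathbf{F}_5$, namely $(1:-1:0)$ and its permutations. So its Frobenius $\pi$ satisfies $\pi^2-3\pi+5=0$, and $\mathbf{Z}[\pi]$ is the ring of integers of $\mathbf{Q}(\sqrt{-11})$. An elliptic curve in characteristic zero with complex multiplication by this ring has $j=-2^{15}$ \cite[Appendix A, \S 3]{Silverman}. Finally, $-2^{15}\equiv7$ modulo $25$.
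\end{proof}

\begin{remark}\label{rem:source}
In the proof of \cite[Lemma 3.15]{Grabowski}, the coefficient of $x_j^{pn}\bx^{p-1}$ in $f_\eta^{2p-1}$ is stated to be $\binom{2p-1}{p}\eta^p\,\HD^{p-1}(\eta)$. Compared with \eqref{coefficient}, this omits the factors $\binom{p+i}{i}^{-1}$, which are $1$ modulo $p$ but in general not modulo $p^2$. For $n=3$ and $p=5$, the true coefficient is $10206\,\eta^5-1512\,\eta^8$, and the stated one is $10206\,\eta^5-9072\,\eta^8$. Once the factors are restored, the computation in that lemma also gives \eqref{correct}.
\end{remark}

\end{document}
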